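# Minimal Linear Operators for Classical Perturbation Theory

Claude

*Autonomous unpublished manuscript*

**This work determines the smallest matrix that reproduces a perturbed system of ordinary differential equations to a given order in the small parameter. The minimum is taken over all basis functions and is attained by an explicit algorithm. For polynomial systems, a finite operator exists if and only if one exists for the unperturbed system, which replaces the sufficient conditions of Avillez and Arnas. When the degree of the perturbation grows at most linearly with the order, the size grows polynomially, with a sharp exponent. The Lindstedt-Poincaré expansion of order $n$ of the Duffing oscillator needs exactly $4n+2$ basis functions. The second-order operators of Avillez and Arnas for the $J_2$ problem, of size 625 without drag and 635 with drag, are replaced by operators of size 58 and 62 that return the same expansion. No smaller operators achieve this.**

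## I. Introduction

Linear models give access to standard tools for propagation, estimation, and control, and the cost of those tools grows quickly with the dimension of the model. The Carleman linearization [1] and the Koopman operator [2] produce linear models of nonlinear dynamics, but accurate truncations can be very large. For the $J_2$ problem, Avillez and Arnas [3] report a size of 31825 for a Koopman matrix based on Ref. [4]. They obtained a more accurate operator of size 625 by performing a Lindstedt-Poincaré expansion and taking each resulting monomial as a basis function. They also proved that this process terminates under conditions on the zeroth-order equations and on the cycles of a dependency graph. Their work gives neither necessary conditions nor lower bounds on the size.

More is known about exact linear representations. For polynomial systems, these correspond to locally finite derivations [5, 6]. Belabbas and Chen [7] gave a sufficient condition based on cycles, and Belabbas [8] characterized the polynomial control systems that have exact bilinear representations. Ko and Belabbas [9] found the minimum dimension of an exact representation when one exists (see also the review in Ref. [10]). These results do not cover oscillations whose frequency varies with the amplitude, which have no exact finite representation. For approximate models, Boreale and Collodi reduced Carleman truncations by Krylov projection [11] and studied their convergence [12]. To our knowledge, the minimum size for a prescribed perturbation order has not been determined.

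In this work, we find that minimum for every analytic system, and we give a necessary and sufficient condition for representability. The argument adapts the Hankel-rank idea of Ho and Kalman [13], and the viewpoint of linear systems over rings [14], to truncated series in the small parameter. We then evaluate the minimum for the problems in Table 1. Second-order $J_2$ solutions are classical [15, 16], and we derive the coefficients we need only so that the count can be checked. All results are analytical.

**Table 1 Size of the linear operator, for the same variables, frequency, and order**

| Problem | Order | Ref. [3] | Minimum (this work) |
|---|---|---|---|
| Duffing, Lindstedt-Poincaré | 1, 2, 3 | 11, 36, 101 | 6, 10, 14 |
| Duffing, simple power expansion | 2 | 22 | 12 |
| $J_2$, without control in frequency | 1, 2 | 59, 568 | 24, 74 |
| $J_2$, with control in frequency | 2 | 625 | 58 |
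| $J_2$ and drag, constant frequency | 2 | 635 | 62 |

Section II contains the general theorems and the algorithm. They are applied to the Duffing oscillator in Sec. III, to the $J_2$ problem in Sec. IV, and to the $J_2$ problem with drag in Sec. V.

## II. Methodology

### A. Preliminaries

Consider the problem

$$\frac{dx}{dt}=f(x;\varepsilon),\qquad x(0)=\eta,\qquad y=h(x;\varepsilon) \tag{1}$$

where $f$ and $h$ are real analytic near $\mathcal U\times\{0\}$, and $\mathcal U\subset\mathbb R^d$ is open and connected. The vector $y$ contains the variables to be predicted.

The independent variable is $\tau=\omega t$, where $\omega(\eta;\varepsilon)>0$ is analytic. A simple power expansion has $\omega=1$, while the Lindstedt-Poincaré method chooses $\omega$ to remove secular terms. A regularization that depends on the current state can be absorbed into $f$. We write the output as $y(\tau;\eta,\varepsilon)$. Its Taylor coefficients in $\varepsilon$ are analytic on the connected open set $\mathcal V$ of pairs $(\tau,\eta)$ where the unperturbed solution is defined.

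*Definition.* A linear operator of order $n$ and size $N$ consists of an $N\times N$ matrix $M(\varepsilon)$, an output matrix $C(\varepsilon)$, and basis functions $v(\eta;\varepsilon)\in\mathbb R^N$ such that

$$y(\tau;\eta,\varepsilon)=Ce^{\tau M}v(\eta;\varepsilon)+o(\varepsilon^n)\qquad(\varepsilon\to0^+) \tag{2}$$

for each $\eta$ in some nonempty open set $\mathcal U'\subset\mathcal U$ and each $\tau$ in some interval $[0,T]$, $T>0$.

No continuity or boundedness is required of $M$, $C$, or $v$. The lower bounds below therefore apply to monomial, Galerkin, and data-driven constructions alike.

We use $\equiv$ for equality modulo $\varepsilon^{n+1}$. A truncated series $\varepsilon^k\ell+O(\varepsilon^{k+1})$ with $\ell\ne0$ has *order* $k$ and *leading coefficient* $\ell$. Among truncated series whose coefficients are functions on $\mathcal V$, define

$$\mathcal K_n=\operatorname{span}_{\mathbb R}\{\partial_\tau^jy_i:\ j\ge0,\ \text{all } i\},\qquad \mathcal W_n=\sum_{k=0}^n\varepsilon^k\mathcal K_n \tag{3}$$

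and let $\mathcal L_n=\{\ell:\varepsilon^n\ell\in\mathcal W_n\}$. For $k\le n$, the nonzero members of $\mathcal L_k$ are the leading coefficients of the elements of $\mathcal W_n$ of order at most $k$. In particular, $\mathcal K_0=\mathcal L_0\subset\mathcal L_1\subset\cdots$.

### B. Generating a Minimal Linear Operator

*1. Minimum Size*

*Theorem* 1. A linear operator of order $n$ exists if and only if $\mathcal L_n$ is finite dimensional, and its minimum size is $\dim\mathcal L_n$. The minimum is attained with $M$ and $C$ polynomial in $\varepsilon$, and with an error $O(\varepsilon^{n+1})$ that is uniform on compact subsets of $\mathcal V$.

*Proof. Lower bound:* Take an operator of size $N$, and shrink $\mathcal U'$ and $T$ so that $[0,T]\times\mathcal U'\subset\mathcal V$. Let $\ell_1,\dots,\ell_m\in\mathcal L_n$ be linearly independent. By analyticity, they remain independent on $(0,T/2)\times\mathcal U'$. This set therefore contains $m$ points $(\sigma_b,\eta_b)$ for which $\Lambda=[\ell_a(\sigma_b,\eta_b)]$ is invertible. Define the row vectors

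$$Y_i(\tau)=\big(y_i(\tau+\sigma_b;\eta_b,\varepsilon)\big)_{b=1}^m,\qquad 0\le\tau\le T/2$$

After truncation at order $n$, the vectors $\varepsilon^kY_i(\tau)$ lie in a real space of dimension $m(n+1)$. Their span is closed, so it contains all their $\tau$-derivatives at zero. It thus contains the row of values of any element of $\mathcal W_n$ at the chosen points, and in particular each row of $\varepsilon^n\Lambda$.

Hence there are a matrix $Y$ with finitely many rows $Y_{i_\alpha}(\tau_\alpha)$, and a polynomial matrix $P(\varepsilon)$, such that

$$P(\varepsilon)Y=\varepsilon^n\Lambda+O(\varepsilon^{n+1})$$

Let $\hat Y$ be the prediction of $Y$ given by Eq. (2). Its $(\alpha,b)$ entry is row $i_\alpha$ of $Ce^{\tau_\alpha M}$ times the column $e^{\sigma_bM}v(\eta_b;\varepsilon)$, so $\operatorname{rank}\hat Y\le N$. Since $\hat Y-Y=o(\varepsilon^n)$, we have $\varepsilon^{-n}P\hat Y\to\Lambda$. For small $\varepsilon$ this matrix has rank $m$, and so $N\ge m$.

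*Upper bound:* Choose a basis $\ell_1,\dots,\ell_N$ of $\mathcal L_n$ by successively extending bases of $\mathcal L_0,\mathcal L_1,\dots$. If $\ell_a$ is added at step $k_a$, choose $z_a=\varepsilon^{k_a}\ell_a+\cdots$ in $\mathcal W_n$.

The leading coefficient of an element of order $k$ is a combination of the $\ell_a$ with $k_a\le k$. Subtracting the same combination of the $\varepsilon^{k-k_a}z_a$ raises the order, and after at most $n+1$ such steps the element vanishes. Thus every element of $\mathcal W_n$ is a combination of the $z_a$ with coefficients polynomial in $\varepsilon$.

Because $\mathcal W_n$ contains each $y_i$ and is invariant under $\partial_\tau$,

$$\partial_\tau z\equiv M(\varepsilon)z,\qquad y\equiv C(\varepsilon)z \tag{4}$$

Set $v=z|_{\tau=0}$. Variation of constants gives $z=e^{\tau M}v+O(\varepsilon^{n+1})$, uniformly on compact sets. □

*Corollary* 1.1. Suppose that $\mathcal K_n$ is spanned by $N$ elements with linearly independent leading coefficients. Then the minimum size is $N$. It is attained with $M$ and $C$ independent of $\varepsilon$, and $Ce^{\tau M}v$ equals the Taylor polynomial of $y$ of order $n$ for all $\tau$.

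*Proof.* Independence gives $\dim\mathcal L_n\ge N$. Taking these elements as $z$, Eq. (4) holds with constant matrices. Both sides are then polynomials of degree at most $n$ in $\varepsilon$, so the congruences are equalities. □

The corollary may be applied over $\mathbb C$, since complexification preserves these dimensions. In the examples, each truncated output $F$ is a finite sum of *harmonic parts* $[F]_k$, each a polynomial in $\tau$ times $e^{ik\tau}$. The projection $F\mapsto[F]_k$ is a polynomial in $\partial_\tau$. Consequently, $\mathcal K_n$ is spanned by the functions $(\partial_\tau-ik)^j[F]_k$, and independence can be checked for each $k$ separately. The same holds for arbitrary exponents $e^{\lambda\tau}$.

*2. Representability*

*Definition.* A polynomial system is *representable* if its coordinates lie in a finite-dimensional space of polynomials that is invariant under differentiation along the system.

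Equivalently, its general solution is an *exponential polynomial*, meaning a finite sum of terms $P(\eta)t^je^{\lambda t}$ with $P$ polynomial (cf. Refs. [5, 6]). One implication follows from the matrix exponential. For the other, all derivatives at $t=0$ lie in the span of the finitely many $P$.

Theorem 1 of Ref. [3] gives sufficient conditions for polynomial systems of the form

$$\frac{dx_0}{dt}=f_0(x_0),\qquad \frac{dx_k}{dt}=A_k(x_0)x_k+l_k(x_0,\dots,x_{k-1}),\quad 1\le k\le n \tag{5}$$

When Eq. (5) comes from expanding $f=\sum\varepsilon^kf_k$, every $A_k$ is the Jacobian of $f_0$. This includes regularized expansions, with the frequency coefficients added to the state.

*Lemma* 1. System (5) is representable if and only if each system $\dot x_0=f_0(x_0)$, $\dot z=A_k(x_0)z$ is representable. If every $A_k$ is the Jacobian of $f_0$, this holds if and only if $\dot x_0=f_0(x_0)$ is representable.

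*Proof.* Let $\Phi_k(t;\eta)=\partial x_k(t)/\partial x_k(0)$ be the fundamental matrix of $A_k(x_0(t;\eta))$. If Eq. (5) is representable, then $x_0$ and $\Phi_k$ are exponential polynomials. Conversely, if they are, then so is $\Phi_k(t;\eta)^{-1}=\Phi_k(-t;x_0(t;\eta))$. Exponential polynomials are closed under products and integration in $t$, so induction on $k$ applies to

$$x_k(t)=\Phi_k(t)\Big(x_k(0)+\int_0^t\Phi_k^{-1}l_k\,dt'\Big) \tag{6}$$

In the Jacobian case, $\Phi_k=\partial x_0/\partial\eta$ is an exponential polynomial whenever $x_0$ is. □

*Theorem* 2. Let every $f_k$ be polynomial, with $y=x$ and $\omega=1$. For each $n$, the following are equivalent:

(a) A linear operator of order $n$ exists.

(b) The unperturbed system is representable.

(c) The expanded system of order $n$ is representable.

Suppose that these hold and that $\deg f_k\le a(k+1)$ for some $a$. Let $r$ be the rank of the additive group generated by the exponents $\lambda$ of the unperturbed solution. Then the minimum size is $O(n^{r+1})$, and this exponent is attained for every $r\ge1$.

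*Proof. Equivalence:* If (a) holds, $\mathcal K_0\subset\mathcal L_n$ is finite dimensional by Theorem 1, and evaluation at $t=0$ gives (b). Lemma 1 shows that (b) implies (c). If (c) holds, the output $\sum\varepsilon^kx_k$ gives (a).

*Growth:* Fix a basis $\alpha_1,\dots,\alpha_r$ of the group. Give $t^j\exp(t\sum n_i\alpha_i)$ the height $j+\sum|n_i|$. Heights are subadditive under products, and integration raises them by at most one. Let $H$ bound the heights in $x_0$, $\Phi$, and $\Phi^{-1}$, and put $H'=(a+2)H+1$.

We claim that the heights in $x_k$ are at most $H'(3k-1)$ for $k\ge1$. Each term of $l_k$ is a multiple of $f_j^{(\nu)}(x_0)[x_{k_1},\dots,x_{k_\nu}]$, where $k_i\ge1$, $j+\sum k_i=k$, and $2j+\nu\ge2$. By induction, its contribution to Eq. (6) has height at most

$$H'(j+1)+H'\big(3(k-j)-\nu\big)\le H'(3k-1)$$

Only $O(n^{r+1})$ functions $t^je^{\lambda t}$ therefore occur through order $n$. Hence $\dim\mathcal K_n=O(n^{r+1})$, and any basis of $\mathcal K_n$ gives an operator.

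*Sharpness:* Take rationally independent real numbers $\alpha_i$ and the system

$$\dot\sigma=0,\qquad \dot z_i=(\alpha_i+\varepsilon\sigma)z_i,\qquad \dot s=\varepsilon s\sum_{i=1}^r(\alpha_i+\varepsilon\sigma)z_i$$

Then $s(t)=s(0)\exp\big(\varepsilon\sum_i(z_i(t)-z_i(0))\big)$. For a multi-index $k\ne0$, the part of $s$ with exponent $\lambda=k\cdot\alpha$ has order $|k|$, and $\partial_t-\lambda$ multiplies it by $\varepsilon|k|\sigma$. Thus $\mathcal L_n$ contains the independent functions $s(0)z(0)^k\sigma^je^{\lambda t}$ with $|k|+j\le n$. There are $\binom{n+r+1}{r+1}-n-1$ of them. □

For example, take the unperturbed system $\dot X=Y+X^2$, $\dot Y=-X-2X(Y+X^2)$. It violates the conditions of Refs. [3, 7], because its Jacobian has the nonconstant diagonal entry $2X$. The monomial construction does not terminate, since the derivative of $X^k$ contains $X^{k+1}$. Nevertheless, $X$ and $Y+X^2$ form a harmonic oscillator, so Theorem 2 covers every polynomial perturbation at every order.

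*3. Implementation*

Algorithm 1 generates a minimal operator. All series are truncated at order $n$.

```
MinimalOperator(y, n)
  basis = empty list;  queue = components of y
  while queue contains a nonzero element do
      remove an element a of lowest order k
      if lead(a) = Σ c_j lead(z_j), with z_j in basis and c_j constant then
          insert a − Σ c_j ε^(k − order(z_j)) z_j into queue
      else
          append a to basis and insert ∂a/∂τ into queue
  return basis, with M and C read from the recorded subtractions
```

**Algorithm 1:** Generation of a minimal operator.

The orders of the removed elements never decrease, so the powers of $\varepsilon$ are nonnegative. Each subtraction raises an order, and at most $\dim\mathcal L_n$ elements are appended. If this dimension is finite, the algorithm ends with Eq. (4) satisfied, and the basis is minimal by Theorem 1.

When $\omega=1$, each element of $\mathcal W_n$ is a function of the current state. The algorithm can then start from $h$ and use $f\cdot\nabla$ in place of $\partial_\tau$, without solving any differential equation.

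## III. Duffing Oscillator

Consider $\dot q=p$, $\dot p=-q-\varepsilon q^3$, with output $(q,p)$. Writing $z=q(0)-ip(0)$, the frequency of the motion is $\omega_*=1+\frac38\varepsilon|z|^2+O(\varepsilon^2)$.

*Theorem* 3. The minimum size at order $n$ is $4n+2$ for the Lindstedt-Poincaré expansion, and $(n+1)(n+2)$ for the simple power expansion.

*Proof.* With $\tau=\omega_*t$, the equation is $\omega_*^2q''+q=-\varepsilon q^3$. By induction, the coefficient of $\varepsilon^k$ in its periodic solution contains only odd harmonics up to $2k+1$. The highest one is $b_k(ze^{i\tau})^{2k+1}$, where

$$b_0=\tfrac12,\qquad \big((2k+1)^2-1\big)b_k=\sum_{k_1+k_2+k_3=k-1}b_{k_1}b_{k_2}b_{k_3}$$

All $b_k$ are positive, so $[q]_{2k+1}$ has order exactly $k$. Since $p=\omega_*q'$, the space $\mathcal K_n$ is spanned by

$$(\omega_*-1)^j[q]_{2k+1},\qquad j\in\{0,1\},\quad j+k\le n \tag{7}$$

and their conjugates. The leading coefficients are nonzero multiples of $|z|^{2j}(ze^{i\tau})^{2k+1}$, which are independent. Corollary 1.1 gives $2(2n+1)$.

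With $\tau=t$, the operator $\partial_t-i(2k+1)$ multiplies $[q]_{2k+1}$ by $i(2k+1)(\omega_*-1)$. The same argument then applies with all $j\ge0$, and gives $2\binom{n+2}{2}$. □

In the basis of Eq. (7), the Lindstedt-Poincaré matrix is diagonal. By comparison, the construction of Ref. [3] treats each frequency coefficient $\omega_k$ as a variable. The expansion of $p/\omega_*$ then contains a monomial $\omega_{k_1}\cdots\omega_{k_j}p_0$ for every partition of $n$, so that operator grows faster than any power of $n$.

## IV. Orbit Under $J_2$ Perturbation

### A. Equations of Motion

We use the elements of Ref. [3], in units where the gravitational parameter and the equatorial radius equal one. They are the inverse angular momentum $\beta$, the polar component $p$ of the angular momentum, the node $\Omega$, the argument of latitude $\theta$, and the eccentricity vector $E=e_x+ie_y$. Put

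$$\varepsilon=J_2,\qquad u=e^{i\theta},\qquad \zeta=E\bar u,\qquad \gamma=1+\tfrac12(\zeta+\bar\zeta),\qquad s=1-p^2\beta^2$$

In complex form, Eq. (36) of Ref. [3] reads $\dot p=0$ and

$$\begin{aligned}
\dot\beta&=3\varepsilon s\beta^8\gamma^3\sin\theta\cos\theta, &\dot\Omega&=-3\varepsilon p\beta^8\gamma^3\sin^2\theta\\
\dot\theta&=\beta^3\gamma^2+3\varepsilon p^2\beta^9\gamma^3\sin^2\theta, &\dot E&=i\varepsilon\beta^7\gamma^3u\,(G_0+G_1\zeta+G_2\bar\zeta)
\end{aligned} \tag{8}$$

where

$$\begin{aligned}
G_0&=\tfrac32-\tfrac94s+\tfrac{21}8su^2-\tfrac38s\bar u^2\\
G_1&=\tfrac94-\tfrac{21}8s+\left(\tfrac{39}{16}s-\tfrac34\right)u^2+\left(\tfrac3{16}s-\tfrac34\right)\bar u^2\\
G_2&=\tfrac34-\tfrac98s+\tfrac{15}{16}su^2+\tfrac3{16}s\bar u^2
\end{aligned}$$

As in Ref. [3], the eccentricity is $O(\varepsilon)$. The state is $(\beta,p,\Omega,\theta,E/\varepsilon)$ and the output is $(\beta,e_x,e_y,p,\Omega,\cos\theta,\sin\theta)$.

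### B. Second-Order Solution

*1. Form of the Solution*

We label orbits by constants $B$, $p$, $\Omega_*(0)$, $\varphi$, and $W\in\mathbb C$, and define

$$q=\varepsilon B^4,\qquad c=pB,\qquad m=1-c^2,\qquad A=\tfrac32-\tfrac94m,\qquad g=3-\tfrac{15}4m$$

$$b=\beta/B,\qquad U=e^{i(\varphi+\tau)},\qquad w=\varepsilon We^{igq\tau},\qquad \chi=i(\theta-\varphi-\tau)$$

Let $\tau=\omega_*t$, with primes denoting $d/d\tau$. The equations for $(b,\Omega,\theta,E)$ are those of Eq. (8), with $(\beta,\varepsilon,p)$ replaced by $(b,q,c)$ and the right-hand sides multiplied by $\nu=B^3/\omega_*$.

Call an expression *admissible* if it is a combination, with coefficients depending only on $c$, of monomials

$$q^aU^{2h}(w\bar U)^j(\bar wU)^l,\qquad |h|\le a \tag{9}$$

Such a monomial has order $a+j+l$ and harmonic $2h-j+l$.

*Lemma* 2. There are a frequency and a linear function $\Omega_*(\tau)$, with

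$$\omega_*=B^3\left[1+\left(\tfrac92-6m\right)q-\tfrac32|w|^2+O(q^2)\right],\qquad \Omega_*'=-\tfrac32cq+O(q^2) \tag{10}$$

such that $b$, $\Omega-\Omega_*$, $\chi$, and $E\bar U$ are admissible modulo $\varepsilon^3$. The $O(q^2)$ terms depend only on $q$ and $c$. Moreover, $[b]_0=1$, $[\Omega]_0=\Omega_*$, and $[E]_0=w$.

*Proof.* Admissible expressions are closed under products and conjugation. The right-hand sides, after dividing that of $E$ by $U$, therefore preserve admissibility. We solve order by order, treating $\theta$ last. A nonzero harmonic $k$ is integrated by dividing by $ik$, and the drift $w'=igqw$ adds admissible terms at the next order. At first order this gives

$$\begin{aligned}
b&=1-\tfrac38mq(U^2+\bar U^2), &E&=w+q\left(\tfrac78mU^3+AU+\tfrac38m\bar U\right)\\
\Omega&=\Omega_*-\tfrac{3i}8cq(U^2-\bar U^2), &u&=U-w+\bar wU^2+\tfrac{7m-6}{16}q(U^3-\bar U)
\end{aligned} \tag{11}$$

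The terms in $qw$ and $q\bar w$ follow from

$$\gamma^ju^k=U^k\left[1+\left(\tfrac j2+k\right)\bar wU+\left(\tfrac j2-k\right)w\bar U\right]+O(q,|w|^2) \tag{12}$$

It remains to check the zero harmonics of the right-hand sides.

- For $b$ and $\Omega$, every term has a factor $q$, so by parity only $q$ and $q^2$ can occur. These terms define $\Omega_*'$. They vanish for $b$, because at $w=0$ the reflection $U\to\bar U$ conjugates $u$ and $E$, fixes $b$, and reverses the sign of its right-hand side.
- For $\theta$, the terms in $q$, $q^2$, and $|w|^2$ are constant and are removed by the choice of $\nu$. This gives Eq. (10), where the $|w|^2$ term is that of the Keplerian mean motion.
- For $E$, only $qw$ and $q\bar w$ can occur. Equation (12) gives $iq\left[\left(\frac A2+\frac94-\frac{21}8m\right)w+\left(\frac3{16}-\frac3{16}\right)m\bar w\right]=igqw$, as required.

The residual is $O(\varepsilon^3)$, and by Gronwall's inequality so is the error on bounded intervals. At $\varepsilon=0$, the map from the labels to the initial state is the identity in the first four variables and a translation in $W$. It therefore has an analytic local inverse for small $\varepsilon$, and every initial state is covered. □

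*2. Lower Harmonics*

Using Eq. (12) in Eq. (8) also gives

$$[b]_1=\tfrac38mqwU,\qquad [\Omega]_1=\tfrac{3i}8cq(w+6\bar w)U,\qquad [E]_2=q\left[\tfrac32A\bar w-\tfrac38(1+2m)w\right]U^2 \tag{13}$$

To find $[u]_0$, let $r=1/(b^2\gamma)$ be the scaled radius. The radial velocity is $r'/\nu=-b\operatorname{Im}\zeta$, so

$$-\frac i\nu(ru)'=b(u+E)+3qc^2b^7\gamma^2u\sin^2\theta$$

We take the zero harmonic of this identity. At first order $[ru]_0=-\frac32w$, so the left side gives $-\frac32gqw$. The last term gives zero, by Eq. (12) with $j=2$. By Eqs. (11) and (13), $(b-1)(u+E)$ gives $\frac38mq\bar w-\frac38mq\bar w=0$. Therefore

$$[u]_0\equiv-w-\tfrac32gqw \tag{14}$$

*3. Highest Harmonics*

Put $\xi=qU^2$ and $\psi=\bar wU$. Through second order, the only admissible monomials with harmonic above two are $\xi\psi$ and $\xi^2$.

The monomials in Eq. (9) with $h<a$ or $j>0$ span an ideal that is invariant under differentiation and contains the drift terms. We can thus discard them when computing the coefficients of $\xi^a\psi^l$. Then $\nu=1$ and $d/d\tau=i\mathcal D$, where $\mathcal D$ multiplies $\xi^a\psi^l$ by $2a+l$.

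Let $P=E\bar U$ and $Q=\bar EU$, so that $\zeta=Pe^{-\chi}$ and $\bar\zeta=Qe^{\chi}$. With $T_{j,k}=\xi b^j\gamma^3e^{(k+2)\chi}$ and $O_*=i(\Omega-\Omega_*)$, the equations become

$$\begin{aligned}
\mathcal Db&=-\tfrac34sT_{8,0},\qquad \mathcal DO_*=\tfrac34cT_{8,0},\qquad \mathcal D\chi=b^3\gamma^2-1-\tfrac34c^2T_{9,0}\\
(\mathcal D+1)P&=T_{7,1}\left[\tfrac{21}8s+\left(\tfrac{39}{16}s-\tfrac34\right)\zeta+\tfrac{15}{16}s\bar\zeta\right]\\
(\mathcal D-1)Q&=T_{7,-1}\left[\tfrac38s-\tfrac3{16}s\zeta+\left(\tfrac34-\tfrac3{16}s\right)\bar\zeta\right]
\end{aligned}$$

To the required order, Eq. (11) gives $s=m+\frac34m(1-m)\xi$, $\zeta=\frac78m\xi$, $\bar\zeta=\psi+\frac38m\xi$, and

$$T_{j,k}=\xi+\left[\tfrac{15-3j}8m+\tfrac{(k+2)(7m-6)}{16}\right]\xi^2+\left(k+\tfrac72\right)\xi\psi$$

Matching coefficients yields, in turn,

$$\begin{aligned}
b&=1-\tfrac38m\xi+\tfrac3{16}m^2\xi^2-\tfrac78m\xi\psi\\
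O_*&=\tfrac38c\xi-\tfrac3{64}c(m+3)\xi^2+\tfrac78c\xi\psi\\
P&=\tfrac78m\xi+\tfrac3{128}m(17m-14)\xi^2+\tfrac{51}{16}m\xi\psi\\
Q&=\psi+\tfrac38m\xi+\tfrac9{128}m(2-3m)\xi^2+\tfrac38(1+m)\xi\psi\\
\gamma&=1+\tfrac12\psi+\tfrac58m\xi-\tfrac1{64}m^2\xi^2+\tfrac74m\xi\psi+\tfrac12\psi^2\\
\chi&=\psi+\tfrac{7m-6}{16}\xi+\tfrac{18-3m-17m^2}{128}\xi^2+\left(m-\tfrac78\right)\xi\psi+\tfrac58\psi^2
\end{aligned} \tag{15}$$

The second-order terms of $u\bar U=e^\chi$ and $\bar uU=e^{-\chi}$ are then, respectively,

$$\tfrac{108-96m-19m^2}{512}\xi^2+\tfrac{23m-20}{16}\xi\psi+\tfrac98\psi^2,\qquad \tfrac{9(13m^2-8m-4)}{512}\xi^2+\tfrac{8-9m}{16}\xi\psi-\tfrac18\psi^2 \tag{16}$$

### C. Construction of the Linear Operator

*Theorem* 4. The minimum size of a second-order operator for the low-eccentricity $J_2$ problem is:

(a) 56 with the frequency $\omega_*$;

(b) 58 with the frequency in Eq. (47) of Ref. [3];

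(c) 74 with the uncontrolled frequency $\beta(0)^3$.

At first order, the minima are 22, 22, and 24. All are attained with matrices independent of $J_2$ that return the Taylor polynomial of the solution exactly. No analytic frequency $\beta(0)^3+O(\varepsilon)$ allows a second-order operator of size below 56.

*Proof. Case (a):* Table 2 collects the functions obtained from Eqs. (10), (11), (13), (15), and (16). In the combination $R=[\bar u-\frac14E-\frac13\bar E]_1$, the first-order terms cancel by Eq. (11). Equation (16) then gives $R\equiv-\frac18(\bar w^2+\rho(c)q^2)U$, where the function $\rho$ will not be needed.

**Table 2 Basis functions, each followed by its lowest-order term up to a nonzero constant and the factor $U^k$**

| $k$ | Order 0 | Order 1 | Order 2 | Count |
|---|---|---|---|---|
| 0 | $B$; $p$; $\Omega_*$ | $\Omega_*'$: $cq$; $w$; $\bar w$ | $gqw$; $gq\bar w$ | 8 |
| 1 | $[u]_1$: $1$ | $[E]_1$: $(2-3m)q$; $[\bar E]_1$: $mq$ | $[\beta]_1$: $Bmqw$; $[\Omega]_1$: $cq(w+6\bar w)$; $R$: $\bar w^2+\rho q^2$ | 6 |
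| 2 | | $[\beta]_2$: $Bmq$; $[\Omega]_2$: $cq$; $[u]_2$: $\bar w$ | $[\bar E]_2$: $(1+m)q\bar w$; $[\bar u]_2$: $(8-9m)q\bar w$; $[E]_2$: $q((1+2m)w-4A\bar w)$ | 6 |
| 3 | | $[u]_3$: $(7m-6)q$; $[E]_3$: $mq$ | $[\beta]_3$: $Bmq\bar w$; $[\Omega]_3$: $cq\bar w$; $[\bar u]_3$: $(13m^2-8m-4)q^2$; $[\bar E]_3$: $m(2-3m)q^2$ | 6 |
| 4 | | | $[\beta]_4$: $Bm^2q^2$; $[\Omega]_4$: $c(m+3)q^2$; $[u]_4$: $(23m-20)q\bar w$; $[E]_4$: $mq\bar w$ | 4 |
| 5 | | | $[u]_5$: $(108-96m-19m^2)q^2$; $[E]_5$: $m(17m-14)q^2$ | 2 |

Including the conjugates for $k>0$, there are $8+2\cdot24=56$ functions, all in $\mathcal K_2$. Their span contains every harmonic part of every output, with $[u]_0$ supplied by Eq. (14) and $[\bar u]_1$ by $R$.

Modulo $\varepsilon^3$, the drift of $w$ affects only terms of first order. Each function therefore satisfies $z'\equiv ikz$, apart from $\Omega_*$, whose derivative is in the table, and the following two functions and their conjugates:

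$$w'\equiv i\,(gqw),\qquad [u]_2'\equiv2i[u]_2-igq\bar wU^2\equiv2i[u]_2-\tfrac{108i}{17}[\bar u]_2+\tfrac{8i}{17}[\bar E]_2 \tag{17}$$

The span is thus invariant and equals $\mathcal K_2$. These relations specify $M$, which is diagonal except for seven entries.

The leading coefficients are obtained by replacing $q$ with $B^4$ and $w$ with $W$. Within a row, group them by their dependence on $B$, $W$, $\bar W$, and $\Omega_*(0)$. The function $R$ is the only one in its row containing $\bar W^2$, and $[E]_2$ is the only one in its row containing $W$. Every remaining group is either a single nonzero function or a pair whose polynomial factors in $m$ are not proportional. The leading coefficients are therefore independent, and Corollary 1.1 applies.

*Other frequencies:* Write the frequency as $\omega_*/(1+\varepsilon\delta)$, with $\delta$ constant along each orbit. This replaces $\tau$ by $(1+\varepsilon\delta)\tau$ in the solution. The 56 leading coefficients are unchanged, which proves the last assertion of the theorem. The operator $\partial_\tau-ik$ now also multiplies each function in row $k$ by $ik\varepsilon\delta$.

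*Case (c):* Equations (10) and (11) give $\delta=\delta_1+O(\varepsilon)$, with

$$\delta_1=B^4\left(\tfrac92-6m+\tfrac94m\cos2\varphi\right)$$

The span is closed by adding $\varepsilon\delta[u]_1$, $\varepsilon^2\delta^2[u]_1$, the products of $\varepsilon\delta$ with the seven first-order functions having $k>0$, and all their conjugates. Comparing powers of $\cos2\varphi$ shows that the leading coefficients remain independent. The total is $56+18=74$.

*Case (b):* The frequency of Ref. [3] agrees with $\beta(0)^3(1+\varepsilon\delta_1)$ through first order, so $\delta=\varepsilon\delta_2+O(\varepsilon^2)$. It depends on the initial state only through $\beta(0)$, $p$, and $\theta(0)$. Expressed in the labels, its $\varepsilon^2$ coefficient is therefore affine in $(W,\bar W)$. By Eq. (10), $\delta_2$ equals $-\frac32|W|^2$ plus an affine function.

The only new functions are $\varepsilon^2\delta_2U$ and its conjugate. No entry of row 1 contains $|W|^2$, so the total is 58.

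The first-order results follow by counting the functions of order at most one. □

Real matrices are obtained by taking real and imaginary parts. The labels are needed only for the proof. Each basis function is a constant linear combination of derivatives of the outputs, so $v$ can be evaluated from the osculating state through $\partial_\tau^jy|_{\tau=0}=\omega^{-j}(f\cdot\nabla)^jh$.

At order $n$, the minimum size is $O(n^2)$. To see this, write $\beta=\beta_0(1+\varepsilon\tilde\beta)$ and $1/\omega=\beta_0^{-3}(1+\varepsilon\sigma)$, and add $\beta_0=\beta(0)$ and $\sigma$ to the state as constants. With $\cos\theta$ and $\sin\theta$ as variables, the equations in $\tau$ are polynomial. Their unperturbed part is one rotation followed by quadratures, so Theorem 2 applies with $r=1$.

## V. Orbit Under $J_2$ Perturbation and Drag

The model of Ref. [3] has a constant density and a drag of order $J_2^2$. It adds to Eq. (8) the terms

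$$\dot\beta|_{drag}=\tfrac12\varepsilon^2k_\rho\beta^2V,\qquad \dot p|_{drag}=-\tfrac12\varepsilon^2k_\rho\beta pV,\qquad \dot E|_{drag}=-\varepsilon^2k_\rho\beta(u+E)V$$

where $V=(2\gamma-1+|E|^2)^{1/2}=1+O(\varepsilon)$. The drag parameter $k_\rho$ is included in the state as a constant, so that one matrix serves every spacecraft.

### A. Constant Frequency

*Theorem* 5. With drag and the constant frequency of Ref. [3], the minimum size of a second-order operator is 62. It is attained with matrices independent of $J_2$ and $k_\rho$ that return the Taylor polynomial exactly.

*Proof.* Put $\kappa=\varepsilon^2k_\rho/B^2$. Since the new terms are of second order, their effect is additive modulo $\varepsilon^3$. It satisfies

$$\Delta b'=\tfrac12\kappa,\quad \Delta p'=-\tfrac12p\kappa,\quad \Delta E'=-\kappa U,\quad \Delta\Omega'=0,\quad \Delta\theta'=3\Delta b+2\operatorname{Re}(\bar U\Delta E)$$

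After absorbing the constants of integration into the labels,

$$\Delta\beta=\tfrac12B\kappa\tau,\qquad \Delta p=-\tfrac12p\kappa\tau,\qquad \Delta E=i\kappa U,\qquad \Delta u=\tfrac{3i}4\kappa\tau^2U$$

Hence $\mathcal K_2$ is spanned by the 58 functions of Theorem 4(b), with these corrections, together with $B\kappa$, $p\kappa$, $\kappa U$, and $\kappa\bar U$. Here the corrected form of $\varepsilon^2\delta_2U$ is $-i(\partial_\tau-i)[u]_1$.

In any linear relation among the leading coefficients, setting $k_\rho=0$ shows that the first 58 do not take part. The last four are independent of one another. Corollary 1.1 completes the proof. □

### B. Varying Frequency

To follow the decay of the orbit, Ref. [3] also evaluates the frequency at the current state and adds $t$ to the state and the output, obtaining a size of 621. We apply this idea with $d\tau/dt=\omega_*$, which differs from the frequency used there at second order.

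Along the orbit, $\Delta\omega_*/\omega_*\equiv3\Delta b$. Thus $\Delta\theta\equiv0$ and $t'\equiv(1-\frac32\kappa\tau)/\omega_*(0)$, while the other corrections are unchanged. The space $\mathcal K_2$ is spanned by the 56 corrected functions of Table 2 and by $B\kappa$, $p\kappa$, $t$, $t'$, and $t''$. The five new leading coefficients are multiples of

$$k_\rho B^{-1},\qquad k_\rho pB^{-2},\qquad t(0)+\tau B^{-3},\qquad B^{-3},\qquad k_\rho B^{-5}$$

These are independent of one another and of row 0. The minimum size for this frequency is therefore 61.

## VI. Conclusion

The minimum size of a linear operator of order $n$ is the dimension of a space of leading coefficients, and an elimination algorithm attains it. For polynomial systems, existence depends only on the unperturbed dynamics, and no condition on cycles is needed. In the $J_2$ problem, with or without drag, the frequency-controlled operators of Ref. [3] can be made more than ten times smaller. At constant frequency, the smaller operators return the same Taylor polynomial, so their truncation error is unchanged over any propagation time.

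The new basis functions are sums of monomials and each takes longer to evaluate, but this is done only once per initial condition. The lower bounds concern operators that recover the stated variables linearly on an open set of initial conditions. Other element sets, or thinner families such as exactly frozen orbits, may have different minima, which Theorem 1 determines once the family is parameterized analytically.
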